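\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\title[Monotone fronts in dissipative FPUT chains]{A short proof of the existence of monotone fronts in dissipative Fermi-Pasta-Ulam-Tsingou chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\dint}[1]{\,\mathrm{d}#1}
\newcommand{\spC}{\mathsf{C}}
\newcommand{\spL}{\mathsf{L}}
\newcommand{\spH}{\mathsf{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}

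\begin{abstract}
Herrmann, James and Matthies showed that strongly damped Fermi-Pasta-Ulam-Tsingou chains carry monotone fronts close to the heteroclinic orbit of a scalar ODE. We give a short proof of their theorem. The profile equation is rewritten as that ODE plus a convolution term with a small kernel, and is solved by one contraction in a space of exponentially growing functions. Comparing the solution with its own translates then gives monotonicity and exponential decay. The argument needs weaker hypotheses on the potential, gives uniqueness among all bounded profiles, and also recovers the sharp decay rates.
\end{abstract}

\maketitle

\section{Introduction}

The dissipative Fermi-Pasta-Ulam-Tsingou (FPUT) chain is the lattice system
\begin{equation}
\label{chain}
\ddot q_n=\Phi'(q_{n+1}-q_n)-\Phi'(q_n-q_{n-1})+\gamma\,(\dot q_{n+1}-2\dot q_n+\dot q_{n-1}),\qquad n\in\mathbb{Z},
\end{equation}
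for displacements $q_n(t)$, with interaction potential $\Phi$ and damping constant $\gamma\geq0$. The guiding example is the Hertzian force
\begin{equation}
\label{hertz}
\Phi'(r)=\max\{r,0\}^{\alpha},\qquad \alpha>1,
\end{equation}
which for $\alpha=3/2$ models a row of elastic beads in contact \cite{Nes01}. We are concerned with fronts, that is, traveling waves whose strains $q_{n+1}-q_n$ have different limits as $n\to\pm\infty$.

Without damping the typical traveling waves are solitary ones, see \cite{FW94} and the survey \cite{Vai22}. An undamped front can exist only if the signed area between the graph of $\Phi'$ and the chord through the two end states is zero \cite{AP09,HR10}, which excludes strictly convex forces. Damping removes this obstruction. Damped fronts were computed numerically and described by continuum approximations in \cite{HN07,AP09,Jam21}.

The first existence theorem is due to Herrmann, James and Matthies \cite{HJM25}, and we know of no other proof of it. They show that for large $\gamma$ there is a monotone, exponentially converging front near the heteroclinic orbit of a first order ODE. Existence comes from the implicit function theorem in weighted Sobolev spaces, whose hypotheses are checked with fractional derivatives and the Kato--Ponce inequality. Monotonicity is deduced from sharp lower bounds on the tails. These in turn require isolating the leading poles of two Fourier symbols, improving the decay rates iteratively, and a second Kato--Ponce estimate.

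The proof in this paper uses none of these tools. Put $h(r)=\Phi'(r)-r$ and $\eps=1/\gamma$. We show that the normalized profile equation is equivalent to
\[
R'=h(R)+\big(K_\eps\ast h(R)\big)',
\]
where the kernel $K_\eps$ is small in $\spL^1$ with any fixed exponential weight. This equation can be solved like an initial value problem, by Picard iteration from the value $R(0)$. As for an ODE, the difference of two solutions is controlled everywhere by its value at one point. Applied to $R$ and its translates, this shows that the convolution term is pointwise at most $|R'|/4$. Hence $R'$ has the sign and the size of $h(R)$, which gives the limits at $\pm\infty$, monotonicity and exponential decay at once.

The contraction itself is classical. The weighted norm goes back to Bielecki \cite{Bie56}. Entire solutions that are determined by their value at one point are the special solutions of Ryabov and Driver for equations with small delay \cite{Dri68,Chi03}. They were extended to neutral equations in \cite{GP01,CS19}, where the fixed point map is close to ours, and were used in \cite{Pit02} to compare a scalar delay equation with its limiting ODE. Related contractions produce center manifolds for FPUT waves \cite{Ioo00} and for convolution equations \cite{FS18}. We do not invoke any of these results. Our contribution is to bring the front problem into a form where this method applies, and to derive monotonicity from it.

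From \cite{HJM25} we take the formulation of the problem and three ideas: passing from a symbol bound in a strip to a weighted $\spL^1$ bound, separating real and imaginary parts at high frequencies, and estimating the distance to the continuum limit through a linear ODE. No result of that paper is used.

\subsection*{Outline of the paper:}
Section \ref{sec:form} recalls the profile equation and states the results. Section \ref{sec:prelim} introduces the kernel $K_\eps$ and the reduced equation. The main theorem is proved in Section \ref{sec:exist}. Section \ref{sec:rates}, which is not needed for the main theorem, derives the sharp decay rates. Section \ref{sec:symbol} supplies the one estimate on Fourier symbols that we use.

\section{Problem formulation}
\label{sec:form}

\subsection{The profile equation and its continuum limit}

We adopt the normalization of \cite[Section 2]{HJM25}. After affine changes of the strain and the force and a rescaling of time, the front joins the strain $1$ at $-\infty$ to the strain $0$ at $+\infty$, it has speed one, and $\Phi'(0)=0$, $\Phi'(1)=1$. With $\eps=1/\gamma$ and $q_{n+1}(t)-q_n(t)=R\big(\eps(n-t)\big)$, the system \eqref{chain} leads to
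\[
R''=\Delta_\eps\big(\Phi'(R)-R'\big),\qquad
\Delta_\eps u=\eps^{-2}\big(u(\cdot+\eps)-2u+u(\cdot-\eps)\big).
\]
The tent function $\La_\eps(x)=\eps^{-2}\max\{\eps-|x|,0\}$ satisfies $(\La_\eps\ast u)''=\Delta_\eps u$, so two integrations give
\begin{equation}
\label{tw}
\La_\eps\ast R'+R=\La_\eps\ast\Phi'(R).
\end{equation}
Solutions are understood to be continuous functions, with $\La_\eps\ast R'$ read as $\La_\eps'\ast R$. Setting $\eps=0$ formally yields
\begin{equation}
\label{ode}
R'+R=\Phi'(R).
\end{equation}
For both equations we prescribe
\begin{equation}
\label{bc}
R(-\infty)=1,\qquad R(+\infty)=0,\qquad R(0)=\tfrac12 .
\end{equation}

\subsection{Statement of the results}

Throughout the paper we assume that $\Phi\in\spC^2([0,1])$ and
\begin{equation}
\label{hyp}
\begin{gathered}
\Phi'(0)=0,\qquad \Phi'(1)=1,\qquad \Phi'(r)<r\quad\text{for }0<r<1,\\
p_+:=\Phi''(0)<1<\Phi''(1)=:p_- .
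\end{gathered}
\end{equation}
To allow competitors with values outside $[0,1]$, we fix an arbitrary Lipschitz extension of $\Phi'$ to $\Rset$.

\begin{theorem}
\label{thm:main}
Problem \eqref{ode}, \eqref{bc} has a unique solution $R_0$. There are constants $\eps_1,\theta,C>0$ such that the following holds for all $\eps\in(0,\eps_1]$.
\begin{enumerate}
\item Problem \eqref{tw}, \eqref{bc} has a unique solution $R_\eps$. It is even the only bounded solution of \eqref{tw} with $R(0)=\frac12$.
\item The profile $R_\eps$ is continuously differentiable with $R_\eps'<0$, and
\begin{equation}
\label{decay}
0<R_\eps(x)\leq\eu^{-\theta x}\quad(x\geq0),\qquad
0<1-R_\eps(x)\leq\eu^{\theta x}\quad(x\leq0).
\end{equation}
\item $\|R_\eps-R_0\|_{\spH^1(\Rset)}\leq C\eps$.
\end{enumerate}
\end{theorem}

\begin{remark*}
\begin{enumerate}
\item Theorem \ref{thm:main} contains \cite[Theorem 1]{HJM25}. There $\Phi\in\spC^{2,\beta}([0,1])$, and $\Phi'$ is increasing and strictly convex with $\Phi'(0)=0$, $\Phi'(1)=1$. Strict convexity implies the inequalities in \eqref{hyp}. The statement there asserts a unique solution in a ball $\|R-R_0\|_{\spH^1}\leq\eta$. This follows from (1) and (3) for any $\eta>0$, once $C\eps_1\leq\eta$.
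\item The extension used in \cite{HJM25} is affine outside $[0,1]$, hence Lipschitz. A force that is given on all of $\Rset$ and is only locally Lipschitz, such as \eqref{hertz}, can be cut off outside $[-1,2]$. This affects no function with $\|R-R_0\|_{\spH^1}\leq1$.
\item The sharp decay rates of \cite[Section 5]{HJM25} are recovered in Theorem \ref{thm:rates}.
\end{enumerate}
\end{remark*}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Setting}

Let $h(r)=\Phi'(r)-r$. By \eqref{hyp},
\[
h(0)=h(1)=0,\qquad h<0\ \text{ on }(0,1),\qquad h'(0)<0<h'(1).
\]
We write $\ell$ for the Lipschitz constant of $h$ on $\Rset$ and put $L=4\ell$. The letter $C$ stands for positive constants that depend only on $h$. We use the transform
\[
\hat a(z)=\int_\Rset\eu^{-zx}a(x)\dint{x},
\]
which is the Fourier transform for $z=\iu k$, $k\in\Rset$. We also need the compactly supported functions
\[
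\Ga_\eps(x)=\frac{\max\{\eps-|x|,0\}^3}{6\eps^2},\qquad E_\eps=\La_\eps-\Ga_\eps' .
\]
Direct computation gives $\int\Ga_\eps=\eps^2/12$ and $\Ga_\eps''=\La_\eps-\delta_0$, with $\delta_0$ the Dirac mass. Therefore
\begin{equation}
\label{symbols}
\hat\La_\eps(z)=\frac{\sinh^2(\eps z/2)}{(\eps z/2)^2}=1+z^2\hat\Ga_\eps(z),\qquad
z\hat E_\eps(z)=z\hat\La_\eps(z)+1-\hat\La_\eps(z).
\end{equation}

\subsection{The kernel and the reduced equation}

The following proposition is proved in Section \ref{sec:symbol}.

\begin{proposition}
\label{prop:kernel}
For all sufficiently small $\eps>0$, the function $\hat E_\eps$ has no zero with $|\re z|\leq L$, and there is a real function $K_\eps$ with $E_\eps\ast K_\eps=\Ga_\eps$ and
\begin{equation}
\label{kernelest}
\kappa_\eps:=\int_\Rset|K_\eps(x)|\,\eu^{L|x|}\dint{x}\leq C\sqrt\eps,\qquad
\sup_{k\in\Rset}|\hat K_\eps(\iu k)|\leq6\eps .
\end{equation}
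\end{proposition}

We set $K_0=0$ and $\kappa_0=0$, and fix $\eps_1>0$ such that the proposition applies for $0<\eps\leq\eps_1$ with
\begin{equation}
\label{small}
8\ell\kappa_\eps\leq1 .
\end{equation}
From now on $0\leq\eps\leq\eps_1$. We consider, in the sense of distributions, the \emph{reduced equation}
\begin{equation}
\label{red}
\big(R-K_\eps\ast h(R)\big)'=h(R).
\end{equation}
For $\eps=0$ it is the ODE \eqref{ode}.

\begin{lemma}
\label{lem:equiv}
For $\eps>0$, a bounded continuous function solves \eqref{tw} if and only if it solves \eqref{red}.
\end{lemma}

\begin{proof}
We use $R-\La_\eps\ast R=-\Ga_\eps'\ast R'$, and then $\La_\eps=E_\eps+\Ga_\eps'$ and $\Ga_\eps=E_\eps\ast K_\eps$, to obtain
\begin{align*}
\La_\eps\ast R'+R-\La_\eps\ast\Phi'(R)&=E_\eps\ast R'-\La_\eps\ast h(R)\\
&=E_\eps\ast\Big[R'-h(R)-\big(K_\eps\ast h(R)\big)'\Big].
\end{align*}
So \eqref{red} implies \eqref{tw}. Conversely, assume \eqref{tw}. The bracket is a tempered distribution, and the product of its Fourier transform with $\hat E_\eps(\iu k)$ vanishes. As this factor is smooth and nowhere zero, the bracket vanishes.
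\end{proof}

\section{Existence of monotone fronts using a contraction argument}
\label{sec:exist}

\subsection{Solving the reduced equation}

Let $X$ be the Banach space of continuous functions $u:\Rset\to\Rset$ with
\[
\|u\|_X=\sup_{x\in\Rset}\eu^{-L|x|}|u(x)|<\infty,
\]
and define a linear operator on $X$ by
\[
(Jw)(x)=\int_0^xw(y)\dint{y}+(K_\eps\ast w)(x)-(K_\eps\ast w)(0).
\]
The function $Jw$ is continuous by dominated convergence. The integral is bounded by $L^{-1}\eu^{L|x|}\|w\|_X$, and each of the other two terms by $\kappa_\eps\eu^{L|x|}\|w\|_X$. In view of $L=4\ell$ and \eqref{small} we get
\begin{equation}
\label{Jbound}
\|Jw\|_X\leq\frac{1}{2\ell}\,\|w\|_X .
\end{equation}

\begin{lemma}
\label{lem:contr}
For each $\rho\in\Rset$, equation \eqref{red} has exactly one solution $u\in X$ with $u(0)=\rho$. Any two solutions $u,\tilde u\in X$ satisfy
\begin{equation}
\label{compare}
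|u(y)-\tilde u(y)|\leq2\,\eu^{L|y-x|}\,|u(x)-\tilde u(x)|\qquad\text{for all }x,y\in\Rset .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{red} together with $u(0)=\rho$ is equivalent to $u=\rho+Jh(u)$. By \eqref{Jbound} the right-hand side is a contraction of $X$ with constant $\frac12$, so it has a unique fixed point. For two solutions we obtain
\[
\|u-\tilde u\|_X\leq|u(0)-\tilde u(0)|+\tfrac12\|u-\tilde u\|_X ,
\]
which gives \eqref{compare} for $x=0$. The general case follows because translates of solutions in $X$ are again solutions in $X$.
\end{proof}

\subsection{Monotonicity and exponential decay}

Let $R_\eps\in X$ be the solution of \eqref{red} with $R_\eps(0)=\frac12$.

\begin{proposition}
\label{prop:mono}
For $0\leq\eps\leq\eps_1$, the function $R=R_\eps$ is continuously differentiable, takes values in $(0,1)$, and satisfies
\begin{equation}
\label{slope}
\theta\,R\,(1-R)\leq-R'\leq2\ell\min\{R,1-R\}
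\end{equation}
with a constant $\theta>0$ independent of $\eps$. In particular $R'<0$, and \eqref{decay} holds.
\end{proposition}

\begin{proof}
The constants $0$ and $1$ solve \eqref{red}. By \eqref{compare}, a solution that meets one of them coincides with it. Hence $0<R<1$.

For $\eps>0$, Lemma \ref{lem:equiv} now shows that $R$ solves \eqref{tw}. Differentiation gives $R'=\La_\eps'\ast\Phi'(R)-\Delta_\eps R$, so $R'$ is bounded and continuous. For $\eps=0$ the same follows from \eqref{ode}. We may therefore write \eqref{red} as
\begin{equation}
\label{forced}
R'=h(R)+F,\qquad F=K_\eps\ast\big(h'(R)\,R'\big).
\end{equation}

Apply \eqref{compare} to $R$ and $R(\cdot+t)$, divide by $|t|$, and let $t\to0$. The result is
\[
|R'(y)|\leq2\,\eu^{L|y-x|}\,|R'(x)|\qquad\text{for all }x,y\in\Rset .
\]
Together with \eqref{small} this gives
\[
|F(x)|\leq\ell\int_\Rset|K_\eps(y)|\,|R'(x-y)|\dint{y}\leq2\ell\kappa_\eps|R'(x)|\leq\tfrac14|R'(x)| .
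\]
Since $R'-F=h(R)<0$, it follows that
\[
\tfrac45|h(R)|\leq-R'\leq\tfrac43|h(R)| .
\]
This implies \eqref{slope}, because $|h(r)|\leq\ell\min\{r,1-r\}$ on $[0,1]$ and $|h(r)|/(r(1-r))$ extends to a positive continuous function on $[0,1]$. Finally, the function $\log\frac{R}{1-R}$ vanishes at $0$ and has derivative at most $-\theta$ by \eqref{slope}. This proves \eqref{decay}.
\end{proof}

\subsection{Distance to the continuum limit}

\begin{lemma}
\label{lem:H1}
We have $\|R_\eps-R_0\|_{\spH^1(\Rset)}\leq C\eps$.
\end{lemma}

\begin{proof}
By \eqref{forced}, the difference $W=R_\eps-R_0$ satisfies
\[
W'=aW+F,\qquad W(0)=0,\qquad\text{where}\quad a=\int_0^1h'(R_0+tW)\dint{t}.
\]
Here $|a|\leq\ell$. Both profiles obey \eqref{decay}, and $h'(0)<0<h'(1)$. So there are $m,x_0>0$, independent of $\eps$, with $a\leq-m$ on $[x_0,\infty)$ and $a\geq m$ on $(-\infty,-x_0]$. For $y$ between $0$ and $x$ this gives $\int_y^xa\leq(\ell+m)x_0-m|x-y|$, and hence
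\[
|W(x)|=\Big|\int_0^x\exp\Big(\int_y^xa\Big)F(y)\dint{y}\Big|\leq C\int_\Rset\eu^{-m|x-y|}|F(y)|\dint{y}.
\]
Young's inequality and the equation for $W'$ yield $\|W\|_{\spH^1}\leq C\|F\|_{\spL^2}$. By Plancherel's theorem and \eqref{kernelest} we have $\|F\|_{\spL^2}\leq6\eps\ell\,\|R_\eps'\|_{\spL^2}$. The last norm is bounded, since $|R_\eps'(x)|\leq2\ell\,\eu^{-\theta|x|}$ by \eqref{slope} and \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:mono} and Lemma \ref{lem:equiv}, the function $R_\eps$ satisfies \eqref{bc} and solves \eqref{tw} if $\eps>0$, and \eqref{ode} if $\eps=0$. Any solution satisfying \eqref{bc} is bounded. Any bounded solution lies in $X$ and solves \eqref{red}, so by Lemma \ref{lem:contr} it equals $R_\eps$ if its value at $0$ is $\frac12$. This proves (1) and the claim about $R_0$. Parts (2) and (3) are Proposition \ref{prop:mono} and Lemma \ref{lem:H1}.
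\end{proof}

\section{Sharp decay rates}
\label{sec:rates}

Linearizing \eqref{tw} at the two end states and inserting $\eu^{\la x}$ gives the characteristic equations
\begin{equation}
\label{char}
\la+1/\hat\La_\eps(\la)=p_\pm .
\end{equation}
The left-hand side is $\la+1+O(\eps^2)$ in $\spC^1([-L,L])$, and $|p_\pm-1|\leq\ell$. For small $\eps$ there is thus exactly one root in $[-L,L]$. We write it as $\mp\mu_\eps^\pm$, so that $\mu_\eps^\pm=|1-p_\pm|+O(\eps^2)$. The next statement is the sharp tail estimate of \cite{HJM25}. It also follows from \eqref{Jbound}.

\begin{theorem}
\label{thm:rates}
Assume in addition that $\Phi\in\spC^{2,\beta}([0,1])$ for some $\beta\in(0,1)$. Then, for all sufficiently small $\eps>0$,
\[
C^{-1}\leq-R_\eps'(x)\,\exp\big(\mu_\eps^\pm|x|\big)\leq C\qquad\text{for }\pm x\geq0 .
\]
\end{theorem}

\begin{proof}
Put $R=R_\eps$, $b=h'(0)$ and $\la=-\mu_\eps^+$. By \eqref{symbols} and \eqref{char},
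\[
\la\hat E_\eps(\la)=b\,\hat\La_\eps(\la)=b\,\big(\hat E_\eps(\la)+\la\hat\Ga_\eps(\la)\big).
\]
Division by $\hat E_\eps(\la)$ gives $\la=b+b\la\hat K_\eps(\la)$. This means that $u_*(y)=\eu^{\la y}$ satisfies $u_*=1+bJu_*$.

Fix $x\geq0$ and set $\rho=R(x)$ and $u(y)=R(x+y)/\rho$. Since $R(x+\cdot)$ solves \eqref{red},
\[
u=1+bJu+Jw,\qquad w=\rho^{-1}h(\rho u)-bu .
\]
From \eqref{slope} we get $|\log u(y)|\leq2\ell|y|$. Moreover $|h(r)-br|\leq Cr^{1+\beta}$ on $[0,1]$. Hence $|w(y)|\leq C\rho^\beta\eu^{L|y|}$. As $|b|\leq\ell$, the bound \eqref{Jbound} gives
\[
\|u-u_*\|_X\leq\tfrac12\|u-u_*\|_X+C\rho^\beta .
\]
We evaluate at $y=1$, where $u$ and $u_*$ are both at least $\eu^{-L}$, and use \eqref{decay}:
\[
\big|\log R(x+1)-\log R(x)-\la\big|\leq C\rho^\beta\leq C\eu^{-\beta\theta x}.
\]
The function $\log R(x)-\la x$ is bounded on $[0,1]$ by \eqref{slope}. Summing the last estimate shows that it is bounded on $[0,\infty)$, uniformly in $\eps$. Since $\frac\theta2R\leq-R'\leq2\ell R$ there, the claim for $x\geq0$ follows.

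For $x\leq0$ the same argument applies with $1-R$ in place of $R$ and $-h(1-r)$ in place of $h(r)$. One takes $b=h'(1)$ and $\la=\mu_\eps^-$, and evaluates at $y=-1$.
\end{proof}

\section{Proof of the estimate on the Fourier symbol}
\label{sec:symbol}

We use the Paley--Wiener theorem in the following form, see \cite[Theorem IX.13]{RS75}. \emph{Let $Q$ be holomorphic in the strip $|\re z|<\sigma$, with $\sup_{|s|<\sigma}\int_\Rset|Q(s+\iu k)|^2\dint{k}<\infty$. Then there is a function $K$ such that, for every $s\in(-\sigma,\sigma)$, the function $\eu^{-sx}K(x)$ lies in $\spL^2(\Rset)$ and has Fourier transform $k\mapsto Q(s+\iu k)$.}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
We drop the index $\eps$. Put $\sigma=L+2$, let $|\re z|<\sigma$, and assume $\eps\leq1$ and $\eu^{\eps\sigma}\leq2$. The functions $\La$ and $\Ga$ are nonnegative and supported in $[-\eps,\eps]$, so $|\hat\La(z)|\leq2$ and $|\hat\Ga(z)|\leq\eps^2/6$. We claim that, for small $\eps$, $\hat E(z)\neq0$ and $Q=\hat\Ga/\hat E$ satisfies
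\begin{equation}
\label{Qbound}
|Q(z)|\leq6\min\{\eps,|z|^{-1}\}.
\end{equation}

\emph{Case 1: $|z|\leq1/\eps$.} Then $|\hat E-1|=|z^2-z|\,|\hat\Ga|\leq\frac13$, and so $|Q|\leq\eps^2/4$.

\emph{Case 2: $|z|>1/\eps$.} It suffices to show $|z\hat E|\geq\frac12$, for then
\[
|Q|=\frac{|\hat\La-1|}{|z|\,|z\hat E|}\leq\frac{6}{|z|}.
\]
Suppose that $|z\hat E|<\frac12$. By \eqref{symbols} we then have $|z\hat\La|\leq4$. The number $v=\frac2\eps\sinh(\eps z/2)$ satisfies $v^2=z^2\hat\La$, and therefore
\[
|v|\leq2|z|^{1/2},\qquad |\re v|\leq\tfrac2\eps\sinh(\eps\sigma/2)\leq2\sigma,\qquad |\im(v^2)|\leq8\sigma|z|^{1/2}.
\]
Taking imaginary parts in $z^2\hat E=z+v^2-z\hat\La$, we find
\[
\tfrac12|z|>|z^2\hat E|\geq|z|-\sigma-8\sigma|z|^{1/2}-4 .
\]
This is false for all $|z|>1/\eps$ once $\eps$ is small, and \eqref{Qbound} is proved.

By \eqref{Qbound} we have $\int_\Rset|Q(s+\iu k)|^2\dint{k}\leq144\,\eps$ for $|s|<\sigma$. Let $K$ be given by the Paley--Wiener theorem. It is real because $Q(\bar z)=\overline{Q(z)}$. Plancherel's theorem with $s=\pm(L+1)$ gives $\|\eu^{(L+1)|x|}K\|_{\spL^2}\leq C\sqrt\eps$, and the Cauchy--Schwarz inequality gives the first bound in \eqref{kernelest}. The second bound is contained in \eqref{Qbound}. Finally, $\hat E\hat K=\hat\Ga$ on the imaginary axis means that $E\ast K=\Ga$.
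\end{proof}

\end{document}
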